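\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\B}{\{0,1\}}
\newcommand{\BF}[1]{{\bf\boldmath #1\unboldmath}}

\title{The fixing length of monotone Boolean networks is cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A word over $\{1,\dots,n\}$ {\em fixes} a Boolean network $f:\B^n\to\B^n$ if updating the components in the order given by the word leads from every state to a fixed point. Aracena, Gadouleau, Richard and Salinas gave a word of length about $n^3/3$ that fixes all monotone networks, and a monotone network whose fixing words have length $\Omega(n^2)$. We close this gap. Firstly, we show that some monotone network requires words of length $\Omega(n^3)$. Secondly, we prove that a shortest word fixing all monotone networks has length $(1/3+o(1))n^3$, whereas each of them separately can be fixed with $0.29n^3$ letters when $n$ is large. Finally, we show that the known bound $O(\tau^2n)$ in terms of the transversal number is tight, and that the family of balanced networks has fixing length $\Theta(n^3\log n)$.
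\end{abstract}

\section{Introduction}

A \BF{Boolean network} with $n$ components, or simply a \BF{network}, is a map $f=(f_1,\dots,f_n)$ from the set of states $\B^n$ to itself. Its \BF{interaction graph} is the directed graph on $[n]:=\{1,\dots,n\}$ in which $j\to i$ is an edge when $f_i$ depends on $x_j$. In the asynchronous dynamics, which is a standard model of gene regulation, one component moves at a time. Updating component $i$ turns the state $x$ into
\[
f^i(x):=(x_1,\dots,x_{i-1},f_i(x),x_{i+1},\dots,x_n),
\]
and a word $w=w_1\dots w_L$ over $[n]$ acts by $f^w:=f^{w_L}\circ\dots\circ f^{w_1}$. The following notions are due to Aracena, Gadouleau, Richard and Salinas \cite{AGRS}.

\begin{definition}
A word $w$ \BF{fixes} $f$ if $f^w(x)$ is a fixed point of $f$ for all $x$, and it fixes a family $\mathcal F$ of networks if it fixes each member. The \BF{fixing lengths} $\lambda(f)$ and $\lambda(\mathcal F)$ are the minimum lengths of such words.
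\end{definition}

A network is \BF{monotone} if it preserves the componentwise order on states. Monotone networks have fixing words \cite{MRRS13}, although their asynchronous dynamics can contain exponentially long geodesics \cite{MRRS16}. Let $F_M(n)$ be the family of monotone networks with $n$ components, and put
\[
\lambda_M(n):=\lambda(F_M(n)),\qquad \lambda^*_M(n):=\max_{f\in F_M(n)}\lambda(f).
\]
The main results of \cite{AGRS} are
\[
\left(\tfrac1e-o(1)\right)n^2\le\lambda^*_M(n)\le\lambda_M(n),\qquad (1-o(1))n^2\le\lambda_M(n)\le\left(\tfrac13+o(1)\right)n^3,
\]
and the main question left there is whether $\lambda^*_M(n)$ and $\lambda_M(n)$ are separated by an asymptotic gap. Later work treats subfamilies with linear or quadratic fixing length \cite{GR}, synchronizing words \cite{ARS}, and the networks associated with maximal independent sets \cite{GK}. To our knowledge, the bounds above have not been improved. Our first result shows that both quantities are cubic.

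\begin{theorem}\label{thm:single}
There are monotone networks with $n$ components and fixing length $\Omega(n^3)$.
\end{theorem}

For the whole family we also find the leading constant: the word constructed in \cite{AGRS} is asymptotically optimal.

\begin{theorem}\label{thm:family}
We have $\lambda_M(n)\sim n^3/3$.
\end{theorem}

No single network attains this constant. So the question above has a negative answer for the order of magnitude, and a positive answer for the leading term.

\begin{theorem}\label{thm:upper}
For $n$ sufficiently large, $\lambda^*_M(n)\le0.29\,n^3$.
\end{theorem}

Two further upper bounds are given in \cite{AGRS}. The first is $O(\tau^2n)$, for the monotone networks whose interaction graph is contained in a given graph with transversal number $\tau\ge1$. The second is $O(n^4)$, for the balanced networks, those in which every cycle of the signed interaction graph is positive. We determine the correct order in both cases.

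\begin{theorem}\label{thm:tau}
For all $1\le\tau\le n$, there is a graph $G$ on $[n]$ with transversal number at most $\tau$ such that the monotone networks whose interaction graph is contained in $G$ form a family of fixing length $\Omega(\tau^2n)$.
\end{theorem}

\begin{theorem}\label{thm:balanced}
The family of balanced networks with $n$ components has fixing length $\Theta(n^3\log n)$. The largest fixing length of one of its members is $\Theta(n^3)$.
\end{theorem}

The lower bounds share one idea. In a monotone network, changes from $0$ to $1$ can only trigger further changes from $0$ to $1$, and such a cascade dies out when no zero is left. We keep a rising cascade and a falling cascade alive together, each supplying the components that the other consumes. For Theorem~\ref{thm:family} the network may depend on the word. For Theorem~\ref{thm:single} it may not, and the difficulty is to keep the two cascades in step using only $O(n)$ bits of information about the word. From \cite{AGRS} we borrow the way of packing many networks into one, and the scheme behind all our upper bounds. Greedy embeddings of random words, which we use in Section~\ref{sec:single}, were applied to superpatterns by Hunter \cite{H}.

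Section~\ref{sec:prelim} collects notation and known tools. Theorems~\ref{thm:single}, \ref{thm:family} and~\ref{thm:upper} are proved in Section~\ref{sec:monotone}, and Theorems~\ref{thm:tau} and~\ref{thm:balanced} in Section~\ref{sec:ext}. Section~\ref{sec:conclusion} summarizes the results and says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

For a word $w$, we write $w_{(s,t]}:=w_{s+1}\dots w_t$, and $w|_I$ is the word obtained by erasing the letters outside $I$. \BF{Time} $t$ is the moment when $t$ letters have been read. A word \BF{contains} $u$ if $u$ is a subsequence of it, and a \BF{factor} is a subsequence of consecutive letters. If a factor of $w$ fixes $f$, then so does $w$.

We denote by $F_M(I)$ the family of monotone networks with component set $I$; letters outside $I$ act trivially on them. For a graph $G$, $F_M(G)$ is the family of monotone networks whose interaction graph is a subgraph of $G$, and $\lambda_M(G)$ is its fixing length. A state $x$ is \BF{stable} on $I$ if $f_i(x)=x_i$ for all $i\in I$.

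We use the Chernoff bounds for binomial and hypergeometric variables, and the following form of the Lov\'asz local lemma \cite{AS}. Let $0<z<1$. If each of $K$ events has probability at most $z(1-z)^D$ and is mutually independent of all but at most $D$ of the others, then with probability at least $(1-z)^K$ none of them occurs.

\subsection{Complete words}

A word is \BF{complete} for a set $S$ if it contains every permutation of $S$. It is then complete for every subset of $S$. Let $\lambda(n)$ be the minimum length of a word that is complete for $[n]$. Counting subsequences gives $n^2/e^2\le\lambda(n)$, and clearly $\lambda(n)\le n^2$.

\begin{theorem}[Kleitman and Kwiatkowski \cite{KK}]\label{thm:KK}
For every $\varepsilon>0$, $\lambda(n)\ge n^2-O(n^{7/4+\varepsilon})$.
\end{theorem}

\subsection{Two known constructions}

Both lemmas below are extracted from \cite[Section 3]{AGRS}. We include the short proofs.

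\begin{lemma}\label{lem:add}
Let $f$ be monotone, let $y$ be stable on $I$, and let $i\notin I$. There is a permutation $\pi$ of $I$ such that $f^{iv}(y)$ is stable on $I\cup\{i\}$ for every word $v$ over $I\cup\{i\}$ that contains $\pi$.
\end{lemma}

\begin{proof}
Components outside $I\cup\{i\}$ never move, so we may assume that there are none. Let $z:=f^i(y)=f(y)$. If $z=y$ there is nothing to prove, so by symmetry assume $z>y$. Then $z\le f(z)$. This property is preserved by updates, and an update can only raise a state that has it. Updating unstable components one at a time, we thus reach a fixed point $z^*=f^u(z)$, where $u$ consists of distinct letters of $I$. Extend $u$ to a permutation $\pi$ of $I$. If $v$ contains $u$, then $z^*=f^u(z)\le f^v(z)\le f^v(z^*)=z^*$, because each $f^j$ is monotone and the additional letters of $v$ only raise the state.
\end{proof}

Adding the components one by one gives the upper bound of \cite{AGRS}:
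\begin{equation}\label{eq:upper}
\lambda_M(n)\le n+\sum_{i=1}^{n-1}\lambda(i).
\end{equation}

\begin{lemma}\label{lem:pack}
Let $\mathcal H\subseteq F_M(G)$ be non-empty, with $|\mathcal H|\le\binom{c}{\lfloor c/2\rfloor}$. There is a monotone network $f$, on the vertices of $G$ and $c$ new components, such that every word fixing $f$ fixes $\mathcal H$. Each new component depends only on itself, and the edges between old components are edges of $G$.
\end{lemma}

\begin{proof}
Take a surjection $y\mapsto h^y$ onto $\mathcal H$ from the vectors $y\in\B^c$ with $\lfloor c/2\rfloor$ ones. For these $y$ put $f(x,y):=(h^y(x),y)$. Put $f(x,y):=(\mathbf 0,y)$ if $y$ has fewer ones, and $f(x,y):=(\mathbf 1,y)$ if it has more.
\end{proof}

\section{Monotone networks}\label{sec:monotone}

\subsection{A monotone network with cubic fixing length}\label{sec:single}

We work with an additional parameter $d$, which will serve in Section~\ref{sec:tau}. For Theorem~\ref{thm:single} the reader may take $d=1$.

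Let $G_{m,d}$ be the graph on $[m]\times[d]$ with all the edges $(i,l)\to(i,l+1)$ and $(i,d)\to(j,1)$. The vertices $(i,1),\dots,(i,d)$ form \BF{line} $i$. For a word $u$ over $[m]$, let $\phi(u)$ be obtained by replacing each letter $i$ with $(i,1)\dots(i,d)$. A word \BF{carries} $u$ if it contains $\phi(u)$. Note that, if $a$ is a letter or the empty word, then
\begin{equation}\label{eq:split}
vav'\text{ carries }uu'\quad\Longrightarrow\quad v\text{ carries }u\ \text{ or }\ v'\text{ carries }u'.
\end{equation}

\begin{proposition}\label{pro:random}
There is a constant $\gamma>0$ with the following property. For $m$ sufficiently large and every $d\ge1$, there is a random network in $F_M(G_{m,d})$ such that each word of length at most $\gamma m^3d$ fails to fix it with probability at least $4^{-m}$.
\end{proposition}

\paragraph{The networks.}
A \BF{program} consists of sets $P_0,\dots,P_K\subseteq[m]$, called \BF{blocks}, and, for each $k$, two words $\alpha^k,\beta^k$ made of distinct letters of $P_k$. It is \BF{admissible} if any eight consecutive blocks are pairwise disjoint and no block is included in the union of at most six consecutive other blocks. In particular, blocks are then non-empty.

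The \BF{$u$-predecessors} of $i$ are the letters preceding $i$ in $u$ if $i$ occurs in $u$, and all the letters of $u$ otherwise. Identify $x\in\B^m$ with a subset of $[m]$. Put $g_i(x):=1$ if and only if, for some $1\le k<K$ with $i\in P_k$, one of the following holds:
\begin{itemize}
\item[(R1)] $P_{k-1}\subseteq x$, and all the $\alpha^k$-predecessors of $i$ are in $x$;
\item[(R2)] $P_{k+1}\subseteq x$, and $x$ meets $P_{k-1}$ or includes a $\beta^k$-predecessor of $i$.
\end{itemize}
The functions $g_i$ are monotone. The network $f\in F_M(G_{m,d})$ of the program is defined as follows. Writing $x_i$ for the value of $(i,d)$, component $(i,1)$ computes $g_i(x)$, and component $(i,l+1)$ copies $(i,l)$.

This network fills the blocks one after the other, and empties them a few blocks behind. Given a word $w$, let $\Phi(t,P,u)$ be the least $t'$ such that $w_{(t,t']}$ carries $u$ and also carries $ui$ for every $i\in P$ not in $u$. Put $t^+_0=t^-_0=0$ and
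\[
t^+_k:=\Phi(t^+_{k-1},P_{k+4},\alpha^{k+4}),\qquad t^-_k:=\Phi(t^-_{k-1},P_k,\beta^k).
\]

\begin{lemma}\label{lem:run}
Suppose that the program is admissible, and let $0=e_0<e_1<\dots<e_q$ with $q+5\le K$. If $t^+_k$ and $t^-_k$ belong to $(e_{k-1},e_k]$ for all $k\in[q]$, then $w_{(0,e_{q-1}]}$ does not fix $f$.
\end{lemma}

\begin{proof}
Say that $x$ has type $(a,b)$, where $1\le b$, $a<K$ and $3\le a-b\le5$, if
\[
x=X\cup P_{b+1}\cup\dots\cup P_{a-1}\cup Y\quad\text{with}\quad\emptyset\ne X\subseteq P_b,\quad Y\subsetneq P_a.
\]
By admissibility, every block included in such an $x$ has its index in $[b,a-1]$, and $x$ meets neither $P_{b-1}$ nor $P_{b-2}$. So (R1) can only apply with $b<k\le a$, and (R2) with $b\le k\le a-2$. Consequently:
\begin{itemize}
\item for $i\in P_a$, $g_i(x)=1$ if and only if all the $\alpha^a$-predecessors of $i$ are in $x$;
\item for $i\in P_k$ with $b<k<a$, $g_i(x)=1$, by (R2) if $k=b+1$ and by (R1) otherwise;
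\item for $i\in P_b$, $g_i(x)=1$ if and only if some $\beta^b$-predecessor of $i$ is in $x$;
\item for all other $i$, $g_i(x)=0$.
\end{itemize}
In particular $g(x)\ne x$, so a state of $f$ in which $x$ has a type is not a fixed point.

Start with the lines of $P_1\cup\dots\cup P_4$ at $1$ and the others at $0$; the type is $(5,1)$. As long as $x$ has a type, the list shows that the letters of $\alpha^a$ enter $x$ in order, followed by the other elements of $P_a$ independently of each other. Meanwhile the elements of $P_b$ leave $x$ in the same way, according to $\beta^b$. Moreover, if $g_i(x)$ starts to differ from $x_i$ at time $t$, it keeps its value until $x_i$ changes. The new value then travels along line $i$ and reaches $(i,d)$ at the first time $t'$ such that $w_{(t,t']}$ carries $i$. At that time the line is constant again.

Hence $a$ increases by one at the times $t^+_k$, and $b$ increases by one at the times $t^-_k$. By hypothesis, up to time $e_{q-1}$ the two numbers of increases differ by at most one, and they are less than $q$. By induction on time, $x$ has a type up to time $e_{q-1}$.
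\end{proof}

\paragraph{Cutting a word into windows.}
From now on $m$ is large, and
\[
s:=\lfloor m/10^4\rfloor,\qquad s':=\lfloor s/2000\rfloor,\qquad\eta:=10^{-4}.
\]
A \BF{random $l$-word} of $Q$ is a uniformly random word of $l$ distinct letters of $Q$. Let $\pi$ be a random $s$-word of $[m]$. For $A\subseteq[m]$, a word is \BF{$A$-rich} if it carries $\pi|_A$ with probability at least $\eta$. An $A$-rich word is $A'$-rich for every $A'\subseteq A$.

\begin{lemma}\label{lem:rich}
Let $|A|\ge m/2$ and let $v$ be $A$-rich.
\begin{enumerate}
\item[(i)] $v$ carries all but at most $10^5$ letters of $A$.
\item[(ii)] If $Q\subseteq A$ and $|Q|\ge m/1000$, then $v$ carries a random $s'$-word of $Q$ with probability at least $\eta/2$.
\item[(iii)] $|v|\ge s'md/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r$ letters of $A$ are not carried, then $\eta\le(1-r/m)^s\le e^{-rs/m}$.

(ii) The word $\pi|_Q$ has expected length at least $2s'$, so its length is at least $s'$ with probability $1-o(1)$. Conditionally on this, its first $s'$ letters form a random $s'$-word of $Q$, and they are carried whenever $\pi|_A$ is.

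(iii) For each line $i$, keep only the occurrences in $v$ of a least frequent letter of that line, and rename them $i$. This gives a word of length $\ell\le|v|/d$ that contains every word carried by $v$. By (ii) with $Q=A$,
\[
(e\ell/s')^{s'}\ge\binom{\ell}{s'}\ge\frac\eta2\left(\frac m4\right)^{s'},
\]
and thus $\ell\ge s'm/12$.
\end{proof}

The next lemma is the key step. A letter that is absent for a long time would stop one cascade while the other goes on. We show that all such letters can be discarded.

\begin{lemma}\label{lem:windows}
Let $K\le m/10^6$ be an integer, and let $w$ be a word with $|w|+m^2d<Ks'md/12$. Let $\bar w$ be $w$ followed by $m$ copies of $\phi(12\dots m)$. There are a set $A$ with $|A|\ge m/2$ and a factorization $\bar w=v_1\dots v_p$ with $p<K$ such that:
\begin{enumerate}
\item[(i)] each $v_j$ is $A$-rich and carries every letter of $A$;
\item[(ii)] each $v_j$ carries a random $2s$-word of $A$ with probability at most $2\eta$;
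\item[(iii)] $w$ is a prefix of $v_1\dots v_{p-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sets $A$ and the factorizations into $p\le K$ factors that satisfy (i) and $|A|\ge m-2\cdot10^5p$. One example is $A=[m]$ with $p=1$. Choose one with $p$ maximum. Then $|A|\ge m/2$, and $p<K$ by Lemma~\ref{lem:rich}(iii).

No $v_j$ is the concatenation of two $A$-rich words. Otherwise we could split it and remove from $A$ the letters that are not carried by both parts. There are at most $2\cdot10^5$ of them by Lemma~\ref{lem:rich}(i), so this would contradict the choice of $p$.

Write $v_j=vav'$, where $a$ is a letter and $va$ is the shortest $A$-rich prefix. Neither $v$ nor $v'$ is $A$-rich. Since $\pi|_A$ is distributed as a prefix, of random length, of a random $s$-word of $A$, each of them carries a random $s$-word of $A$ with probability less than $\eta$. Now (ii) follows from \eqref{eq:split}.

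If (iii) failed, the appended suffix would be covered by at most five factors. One of them would include $2s$ consecutive copies of $\phi(12\dots m)$, and would split into two $A$-rich words.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:random}]
Let $K:=\lfloor\kappa m\rfloor$, where $\kappa\le10^{-6}$ is a small positive constant. Choose $\gamma$ so that every word of length at most $\gamma m^3d$ satisfies the hypothesis of Lemma~\ref{lem:windows} when $m$ is large.

We draw a program at random, independently of any word. First choose $A\subseteq[m]$ uniformly. Then choose independent uniform subsets $\xi_{-7},\dots,\xi_K$ of $A$, and put
\[
P_k:=\xi_k\setminus(\xi_{k-1}\cup\dots\cup\xi_{k-7}).
\]
Finally, independently for each of the words $\alpha^k$ and $\beta^k$, take a uniform permutation of $P_k$ and keep a prefix whose length is uniform in $\{1,\dots,|P_k|\}$. (The word is empty if $P_k$ is.)

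Fix $w$ with $|w|\le\gamma m^3d$ and apply Lemma~\ref{lem:windows}. With probability $2^{-m}$ our set $A$ is the one given by the lemma; we condition on this. Let $q:=\lfloor p/3\rfloor$. For $k\in[q]$ let $\Pi_k:=v_{3k-2}v_{3k-1}v_{3k}$, let $\Pi_0$ be empty, and let $e_k:=|\Pi_0\dots\Pi_k|$. Then $q+5\le K$ and $|w|\le e_{q-1}$. All times below refer to $\bar w$.

Call $P\subseteq A$ \BF{slow} for $\Pi_k$ if $|P|\ge m/600$ and $\Pi_k$ carries a random $6s$-word of $P$ with probability at most $1/2$.

\begin{claim}\label{cl:blocks}
If $\kappa$ is small enough, then with probability at least $\frac12(14/15)^{K+1}$ the program is admissible and, for all $k\in[q]$, both $P_k$ and $P_{k+4}$ are slow for $\Pi_{k-1}$.
\end{claim}

Indeed, $P_j$ includes each letter of $A$ independently with probability $2^{-8}$, so $|P_j|\ge m/600$ with probability $1-o(1)$. Conditionally on this, a random $6s$-word of $P_j$ is a random $6s$-word of $A$. By \eqref{eq:split} and Lemma~\ref{lem:windows}(ii), a given $\Pi_k$ carries it with probability at most $6\eta$. By Markov's inequality, $P_j$ is not slow for $\Pi_k$ with probability at most $12\eta+o(1)$. Each block is subject to at most two such requirements, so it violates one with probability less than $1/100<\frac1{15}(\frac{14}{15})^{14}$. This event only depends on $\xi_{j-7},\dots,\xi_j$. By the local lemma with $D=14$, all the requirements hold with probability at least $(14/15)^{K+1}$.

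Any eight consecutive blocks are disjoint by construction. A letter of $A$ lies in a given block and outside at most six given other blocks with probability at least $2^{-14}$. So the program is not admissible with probability at most $6(K+1)^2(1-2^{-14})^{m/2}$, which is less than $\frac12(14/15)^{K+1}$ for small $\kappa$. This proves the claim.

\begin{claim}\label{cl:timing}
Let $k\in[q]$, let $P$ be slow for $\Pi_{k-1}$, and let $t\le e_{k-1}$ be such that $\bar w_{(t,e_{k-1}]}$ is a suffix of $\Pi_{k-1}$. Let $u$ be a prefix of uniform length of a uniform permutation $\sigma$ of $P$. Then $\Phi(t,P,u)\in(e_{k-1},e_k]$ with probability at least $\theta:=\eta s'/(4m)$.
\end{claim}

Indeed, let $J$ be the length of the shortest prefix of $\sigma$ that is not carried by $\bar w_{(t,e_{k-1}]}$. Since $P$ is slow, $J$ exists and is at most $6s$ with probability at least $1/2$. Condition on such a prefix. It is carried by $\bar w_{(t,e_{k-1}]}v_{3k-2}$, because $v_{3k-2}$ carries every letter of $A$. The next $s'$ letters of $\sigma$ form a random $s'$-word of a set of size at least $m/600-6s\ge m/1000$. By Lemma~\ref{lem:rich}(ii), $v_{3k-1}$ carries them with probability at least $\eta/2$. Independently, $J\le|u|\le J+s'$ with probability at least $s'/m$. If all this happens, then, starting from time $t$, the word $u$ is not carried by time $e_{k-1}$ but is carried by the end of $v_{3k-1}$. Each word $ui$ is then carried by the end of $v_{3k}$. This proves the claim.

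Fix blocks as in Claim~\ref{cl:blocks}, and apply Claim~\ref{cl:timing} to $\alpha^{k+4}$ and $\beta^k$ for $k=1,\dots,q$ in turn. The hypotheses of Lemma~\ref{lem:run} then hold with overall probability at least
\[
2^{-m}\cdot\tfrac12(14/15)^{K+1}\cdot\theta^{2K}.
\]
As $\theta$ is bounded below by an absolute positive constant, this is at least $4^{-m}$ if $\kappa$ is small enough. By Lemma~\ref{lem:run}, $w$ does not fix the network in that case.
\end{proof}

\begin{proposition}\label{pro:sample}
For $m$ sufficiently large and every $d\ge1$, there are a family $\mathcal H\subseteq F_M(G_{m,d})$ with $\lambda(\mathcal H)>\gamma m^3d$ and an integer $c=2m+O(\log(md))$ with $|\mathcal H|\le\binom c{\lfloor c/2\rfloor}$.
\end{proposition}

\begin{proof}
Let $L:=\lfloor\gamma m^3d\rfloor$, and draw $M:=\lfloor4^mL\ln(md)\rfloor+1$ independent networks as in Proposition~\ref{pro:random}. A given word of length $L$ fixes all of them with probability at most $\exp(-4^{-m}M)<(md)^{-L}$. So, for some outcome, no word of length $L$ fixes all of them. The bound on $c$ follows from $\binom c{\lfloor c/2\rfloor}\ge2^c/(c+1)$.
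\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take $d=1$ and $m=\lfloor n/4\rfloor$ in Proposition~\ref{pro:sample}. Lemma~\ref{lem:pack} gives a monotone network with $3m+O(\log m)\le n$ components and fixing length greater than $\gamma m^3$. Add constant components to reach $n$.
\end{proof}

\subsection{Words fixing all monotone networks}\label{sec:family}

The network may now depend on the word. We therefore build a trajectory first, and deduce the network from it. A \BF{trajectory} for $w$ is a finite sequence of states $x^0,x^1,\dots$ such that $x^t$ and $x^{t-1}$ agree outside component $w_t$. Position $t$ is a \BF{rise} if $x^{t-1}<x^t$, a \BF{fall} if $x^{t-1}>x^t$, and a \BF{switch} in both cases.

\begin{lemma}\label{lem:realize}
Suppose that a trajectory has the following properties.
\begin{itemize}
\item[(S1)] If $t$ is a rise (a fall), $s<t$ and $w_s=w_t$, then $[s,t)$ includes a rise (a fall).
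\item[(S2)] If $(s,t]$ includes two switches of the same component, then $x^s$ and $x^t$ are incomparable.
\end{itemize}
Then there is a monotone network $f$ with $f^{w_t}(x^{t-1})=x^t$ for all $t$.
\end{lemma}

\begin{proof}
Put $f_i(x):=1$ if and only if there is a position $s$ with $w_s=i$, $x^s_i=1$ and $x^{s-1}\le x$. This defines a monotone network. The conclusion can only fail if there are $s\ne t$ with $w_s=w_t=i$, $x^s_i=1$, $x^t_i=0$ and $x^{s-1}\le x^{t-1}$. By (S2), no component switches twice between times $s-1$ and $t-1$. If $s<t$, there is thus no fall in $[s,t)$. Then $x^{t-1}_i=1$ and $t$ is a fall, contradicting (S1). If $t<s$, there is no rise in $[t,s)$. Then $x^{s-1}_i=0$ and $s$ is a rise, contradicting (S1) again.
\end{proof}

Let $w$ be a word over $[n]$ of length $L$. We extend it with infinitely many copies of $12\dots n$. For $j\in[n]$, let $T_j(t)$ be the least $t'$ such that $w_{(t,t']}$ has $j$ distinct letters. Thus $T_1(t)<\dots<T_n(t)$ are the first occurrences of the letters after time $t$. Each $T_j$ is non-decreasing, and $T_n(t)\le L+n$ for $t\le L$.

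\begin{definition}[Stages]
The \BF{stage} $(t,j)$ is the factor strictly between positions $T_j(t)$ and $T_{j+1}(t)$. The letters at these two positions are its \BF{end letters}. Given an integer $m$, a stage $(t,j)$ with $j>8m$ is \BF{open} if it is complete for no set of $j-8m$ letters. An integer $k$ with $8m\le k<n-m$ is \BF{passable} at $t$ if at least $(n/m)^2\ln^2n$ of the stages $(t,j)$ with $k<j\le k+m$ are open.
\end{definition}

In the word behind \eqref{eq:upper}, no stage $(0,j)$ is open. The next proposition shows that every fixing word must have many stages of this kind.

\begin{proposition}\label{pro:survive}
Let $n$ be sufficiently large, $m\ge n^{3/4}$ and $L\le n^{10}$. Suppose that there is a non-decreasing function $k$ on $\{0,\dots,L\}$ such that $k(t)$ is passable at $t$ for all $t$. Then $w$ does not fix $F_M(n)$.
\end{proposition}

\begin{proof}
We construct a trajectory that satisfies (S1) and (S2) and has a switch after position $L$. This suffices by Lemma~\ref{lem:realize}.

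\medskip\noindent{\em Step 1: four classes of letters.}
Put each letter independently in $Z$, $C_0$ or $C_1$, with probability $m/(4n)$ each, and in $Y$ otherwise. Letters of $Z$ will start the cascades, letters of $Y$ will prolong them, and letters of $C_0\cup C_1$ will make distant states incomparable. We can choose the classes so that:
\begin{itemize}
\item[(a)] at most $m$ letters are outside $Y$;
\item[(b)] for all $t\le L$ and $a\le n-m$, each of $C_0$ and $C_1$ includes at least $\sqrt n/8$ of the letters at positions $T_{a+1}(t),\dots,T_{a+m}(t)$;
\item[(c)] for all $t\le L$, there are at least $(\ln^2n)/64$ open stages $(t,j)$ with $k(t)<j\le k(t)+m$ whose end letters are all distinct and in $Z$. We call them the \BF{candidates} at $t$.
\end{itemize}
For (c), consider only the open stages with the more frequent parity of $j$. Their end letters are distinct, and the expected number with both end letters in $Z$ is at least $(\ln^2n)/32$. By the Chernoff bounds, each of these polynomially many conditions fails with probability $e^{-\Omega(\ln^2n)}$.

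\medskip\noindent{\em Step 2: crossing a candidate.}
Let $(t,j)$ be a candidate, and write $k:=k(t)$, $p:=T_j(t)$ and $q:=T_{j+1}(t)$. Let $X$ be the set of letters of $Y$ that occur in $w_{(t,T_{k-2m}(t)]}$, so that $|X|\ge k-3m$. Let $X'$ be the set of letters of the shortest suffix of $w_{(t,q]}$ with $k-2m$ distinct letters. Both are subsets of the $j+1$ letters of $w_{(t,q]}$. Since $k\ge j-m$,
\[
|X\cap X'|\ge2k-5m-(j+1)\ge j-8m.
\]
The stage is open, so some permutation of $X\cap X'$ is not contained in it. Take the longest prefix of this permutation that is contained in the stage, and embed it greedily at positions $u_1<\dots<u_h$, possibly with $h=0$. We call these positions the \BF{chain} of the candidate. Put $u_0:=p$ and $t':=u_h$. The letter at $u_l$ does not occur strictly between $u_{l-1}$ and $u_l$.

The next letter of the permutation belongs to $X'\cap Y$ and does not occur in $w_{(t',q]}$. So this suffix has fewer than $k-2m$ distinct letters, and
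\begin{equation}\label{eq:fresh}
t<p\le t'<q<T_{k-2m}(t').
\end{equation}
The \BF{shadows} of the candidate are the first occurrences of its two end letters after time $T_k(t')$.

\medskip\noindent{\em Step 3: choosing the candidates.}
Colour each position red or blue, uniformly and independently. Call a candidate \BF{clean} if $p$ and $q$ are red and its shadows are blue. These four positions are distinct, and distinct candidates at $t$ involve distinct letters. So they are clean independently, with probability $1/16$ each. By (c), some colouring leaves a clean candidate at every $t\le L$, and we fix one.

Let $t_1:=0$. In \BF{round} $r$, choose a clean candidate at $t_r$, denote its data $k,p,q,t'$ by $k_r,p_r,q_r,t_{r+1}$, and continue until the first round $R$ with $q_R>L$. This process ends by \eqref{eq:fresh}, and $k_1\le\dots\le k_R$. Put $k_0:=k_1$ and $q_0:=0$. A \BF{barrier} of round $r$ is an interval
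\[
(T_a(t_r),T_{a+m}(t_r)]\quad\text{with}\quad k_{r-1}-2m\le a\le k_r-m.
\]
By \eqref{eq:fresh}, it lies strictly between $q_{r-1}$ and $p_r$. Let $B_r$ be the barrier with $a=k_r-m$.

\medskip\noindent{\em Step 4: the trajectory.}
We define the trajectory up to time $q_R$ by {\em writing} values at certain positions: writing $v$ at $t$ means $x^t_{w_t}:=v$. At the other positions nothing changes. Let $v_r:=r\bmod2$. In round $r$:
\begin{itemize}
\item[(W1)] write $v_r$ at $p_r$ and along the chain, and write $1-v_r$ at $q_r$;
\item[(W2)] for each letter of the chain, write $1-v_r$ at its first occurrence after $t_r$;
\item[(W3)] write a new random bit at each position $T_j(t_r)\in(q_{r-1},p_r)$ whose letter is in $C_{v_r}$.
\end{itemize}
Letters of $C_0\cup C_1$ start with random values. A letter of $Z$ used in (W1) starts with the opposite of the first value written on it. The other letters start at $0$.

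Suppose that $(s,t]$ includes a barrier. By (b), at least $\sqrt n/8$ letters of $C_0\cup C_1$ receive a new bit in this interval. So the restrictions of $x^s$ and $x^t$ to $C_0\cup C_1$ are comparable with probability at most $2(3/4)^{\sqrt n/8}$. As $q_R\le L+n$, we can fix the bits so that
\begin{equation}\label{eq:barrier}
x^s\text{ and }x^t\text{ are incomparable on }C_0\cup C_1\text{ whenever }(s,t]\text{ includes a barrier.}
\end{equation}
In particular, every barrier includes a rise and a fall. One more rule completes the definition.
\begin{itemize}
\item[(W4)] Suppose that two consecutive (W1)-writings on a letter $i\in Z$ write the same value $v$, in rounds $r<r'$. Pick a switch to $1-v$ of a letter of $C_0\cup C_1$ in the barrier $(T_{k_r-m}(t_{r+1}),T_{k_r}(t_{r+1})]$. Write $1-v$ at the first occurrence of $i$ after this switch.
\end{itemize}
This position comes after $q_r$, and no later than the shadow of $i$ in round $r$. The writing of round $r'$ is at a red occurrence of $i$ after time $T_{k_r}(t_{r+1})$, whereas the shadow is the first such occurrence and is blue. Thus (W4) acts strictly between the two writings.

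It follows that all the $p_r$ and $q_r$ are switches. The writings (W2) of round $r$ take place no later than $T_{k_r-2m}(t_r)<p_r$, so the chain positions are switches too. In particular $q_R>L$ is a switch.

\medskip\noindent{\em Step 5: verification of (S1).}
For a chain position $u_l$, use the switch $u_{l-1}$. For (W4), use the switch that was picked. Every other writing of round $r$ is at the first occurrence of its letter after $t_r$. If $r=1$, there is no earlier occurrence. If $r>1$, then $t_r$ is a switch to $v_{r-1}=1-v_r$, which settles (W2). The remaining writings, at $p_r$, at $q_r$ and in (W3), come after both $t_r$ and $q_{r-1}$, which are switches in opposite directions.

\medskip\noindent{\em Step 6: verification of (S2).}
By \eqref{eq:barrier}, it is enough to find a barrier between any two consecutive switches of a letter.

No letter of $Y$ is written inside a barrier $B_r$. The values written on $Y$ before $B_1$ all equal $1-v_1$, and those written after $B_r$ and before $B_{r+1}$ (if it exists) all equal $v_r$. So two consecutive switches of a letter of $Y$ are separated by some $B_r$.

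A letter of $C_0\cup C_1$ is written at most once in a round, and never in two consecutive rounds. A barrier of an intermediate round separates its switches.

Finally, consider two consecutive switches of a letter of $Z$. If the second is $p_r$ or $q_r$, it is the first occurrence of the letter after $t_r$, and $B_r$ separates them. Otherwise the second comes from (W4), the first is $p_r$ or $q_r$ for some $r$, and the barrier $(T_{k_r-2m}(t_{r+1}),T_{k_r-m}(t_{r+1})]$ separates them.
\end{proof}

We deduce that \eqref{eq:upper} is almost an equality. Theorem~\ref{thm:family} is a consequence of the following statement.

\begin{theorem}\label{thm:family2}
We have
\[
\lambda_M(n)\ge\sum_{i=1}^{n-1}\lambda(i)-O(n^{11/4}\log n).
\]
Hence $\lambda_M(n)=n^3/3+O(n^{11/4+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $w$ be a shortest word fixing $F_M(n)$, so that $L\le n^3$. Let $m:=\lceil n^{3/4}\ln n\rceil$, so that $(n/m)^2\ln^2n\le\sqrt n$. Let $D$ be the largest integer with $Dm<n-m$.

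Put $s_7:=0$. For $l=8,\dots,D$, let $s_l$ be the least $t\in[s_{l-1},L]$ at which $lm$ is not passable. This time exists. Otherwise, take the first $l$ for which it does not, and put $k(t):=l'm$ on $[s_{l'-1},s_{l'})$ for $8\le l'<l$, and $k(t):=lm$ on $[s_{l-1},L]$. By Proposition~\ref{pro:survive}, $w$ would not fix $F_M(n)$.

The stages $(s_l,j)$ with $lm<j\le(l+1)m$ lie between positions $T_{lm+1}(s_l)$ and $T_{(l+1)m+1}(s_l)$. Since $s_l\le s_{l+1}$, all these stages, for all $l$, are pairwise disjoint. They end before position $L+n$. For each $l$, at most $\sqrt n$ of them are open, and a stage $(s_l,j)$ that is not open has length at least $\lambda(j-8m)$. As $(D+1)m\ge n-m$, we obtain
\[
L+n\ge\sum_{j=8m+1}^{n-m}\lambda(j-8m)-\frac nm\sqrt n\,n^2\ge\sum_{i=1}^{n-1}\lambda(i)-9mn^2-n^{11/4}.
\]
The last assertion follows from \eqref{eq:upper} and Theorem~\ref{thm:KK}.
\end{proof}

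\subsection{A shorter word for each monotone network}

When $f$ is known, Lemma~\ref{lem:add} only requires one permutation for each state, and this is cheaper than a complete word.

\begin{lemma}\label{lem:few}
Any $M$ permutations of $[k]$ are contained in a common word of length $k(k-D)$, where $D:=\lfloor kM^{-1/k}/e\rfloor$.
\end{lemma}

\begin{proof}
Choose a uniform permutation $\sigma$ of $[k]$, and regard it as a linear order. A permutation with $a$ ascents for this order has $k-a$ increasing runs, so it is contained in $k-a$ copies of $\sigma$. A permutation with fewer than $D$ ascents has at most $D$ decreasing runs, and it is determined by the run to which each letter belongs. So a given permutation has fewer than $D$ ascents with probability at most $D^k/k!$, and this is less than $1/M$ because $k!>(k/e)^k$. For some $\sigma$, all $M$ permutations have at least $D$ ascents.
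\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f\in F_M(n)$. For $1\le k<n$, Lemma~\ref{lem:add} with $I=[k]$ and $i=k+1$ gives at most $2^n$ permutations of $[k]$, one for each state that is stable on $[k]$. Let $\omega_k$ be a word over $[k]$ containing them, given by Lemma~\ref{lem:few}. By Lemma~\ref{lem:add} and induction, the word $1,2,\omega_1,3,\omega_2,\dots,n,\omega_{n-1}$ fixes $f$. Therefore
\[
\lambda(f)\le\sum_{k=1}^{n-1}k^2\left(1-\frac{2^{-n/k}}e\right)+O(n^2)=\left(\frac13-\frac1e\int_0^1x^22^{-1/x}\,dx\right)n^3+O(n^2).
\]
The function $1/x$ has mean $3/2$ for the probability measure $3x^2dx$ on $[0,1]$. By Jensen's inequality, the integral is at least $2^{-3/2}/3$. It remains to note that $(1-2^{-3/2}/e)/3<0.29$.
\end{proof}

\section{Refinements and extensions}\label{sec:ext}

\subsection{Monotone networks with a given interaction graph}\label{sec:tau}

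The \BF{transversal number} of a graph is the least size of a vertex set meeting all its cycles. The \BF{$1$-transversal number} $\tau_1$ is the least size of a vertex set meeting all the cycles that are not loops, so it is never larger. It is proved in \cite{AGRS} that $\lambda_M(G)\le(\tau_1^2/2+3\tau_1/2+1)n$ for every graph $G$ on $[n]$. The next statement includes Theorem~\ref{thm:tau}, and shows that a single network attains this bound up to a constant factor.

\begin{theorem}
There is a constant $\gamma'>0$ such that, for all $1\le\tau\le n$:
\begin{enumerate}
\item[(i)] some graph $G$ on $[n]$ with transversal number at most $\tau$ satisfies $\lambda_M(G)\ge\gamma'\tau^2n$;
\item[(ii)] some $f\in F_M(n)$ whose interaction graph has $1$-transversal number at most $\tau$ satisfies $\lambda(f)\ge\gamma'\tau^2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
A constant network has fixing length $n$, so we may assume that $\tau$ is large. Let $m:=\min(\tau,\lfloor n/8\rfloor)$ and $d:=\lfloor n/(2m)\rfloor$. Then $m\ge\tau/16$ and $n/4\le md\le n/2$. The family $\mathcal H$ of Proposition~\ref{pro:sample} has fixing length greater than $\gamma m^3d\ge\gamma\tau^2n/1024$. The $m$ vertices $(i,d)$ meet every cycle of $G_{m,d}$, so adding isolated vertices proves (i). For (ii), apply Lemma~\ref{lem:pack} to $\mathcal H$. The resulting network has at most $n/2+2m+O(\log n)\le n$ components, and the only new cycles are loops. Add constant components to reach $n$.
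\end{proof}

\subsection{Balanced networks}

Give an edge $j\to i$ of the interaction graph the sign $1$ if $f_i$ is non-decreasing in $x_j$, the sign $-1$ if it is non-increasing in $x_j$, and the sign $0$ otherwise. The network is \BF{balanced} if the product of the signs along every cycle is $1$. Let $F_B(n)$ be the family of balanced networks with $n$ components, and let $\lambda_B(n)$ be its fixing length.

In a balanced network, the edges inside a strong component can all be made positive by complementing some variables \cite{HNC,MRRS13}, and complementing variables does not change the fixing words. Let $I_1,\dots,I_l$ be the strong components in topological order. As observed in \cite{AGRS}, it follows that
\begin{equation}\label{eq:scc}
w^1\dots w^l\text{ fixes }f\text{ whenever each }w^j\text{ fixes }F_M(I_j).
\end{equation}
Thus $\lambda(f)\le\sum_j\lambda_M(|I_j|)\le n^3$. Monotone networks are balanced, so with Theorem~\ref{thm:single} this proves the second sentence of Theorem~\ref{thm:balanced}.

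For the upper bound on $\lambda_B(n)$ we use a classical halving recursion, which also underlies the construction of universal trees \cite{CDFJLP}.

\begin{proposition}\label{pro:balup}
We have $\lambda_B(n)\le2n^3\log_2(2n)$.
\end{proposition}

\begin{proof}
Let $V_s$ be the concatenation, for $k=1,\dots,n$, of the letter $k$ followed by $s$ copies of $12\dots(k-1)$. Then $|V_s|\le sn^2$. By Lemma~\ref{lem:add}, applied to the elements of $I$ in increasing order, $V_s$ fixes $F_M(I)$ for every $I\subseteq[n]$ with $|I|\le s$.

Let $U_0$ be empty and $U_h:=U_{h-1}V_{2^h}U_{h-1}$, so that $|U_h|\le h2^hn^2$. If $n_1+\dots+n_l<2^h$, then $U_h$ has disjoint factors $V_{s_1},\dots,V_{s_l}$, in this order, with $s_j\ge n_j$. Indeed, for some $j$ the terms before $n_j$ and the terms after $n_j$ both have sum less than $2^{h-1}$, and we conclude by induction on $h$. Taking $n<2^h\le2n$, we see from \eqref{eq:scc} that $U_h$ fixes $F_B(n)$.
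\end{proof}

The lower bound rests on a converse of \eqref{eq:scc}.

\begin{lemma}\label{lem:chain}
Let $w=w^1\dots w^l$, and let $I_1,\dots,I_l$ be disjoint non-empty subsets of $[n]$ such that $w^j$ does not fix $F_M(I_j)$ for any $j$. Then $w$ does not fix $F_B(n)$.
\end{lemma}

\begin{proof}
Given networks $h^j\in F_M(I_j)$, define $f$ as follows. On $I_j$, it acts as $h^j$ if the restriction of the state to $I_{j'}$ is a fixed point of $h^{j'}$ for all $j'<j$, and as the identity otherwise. The remaining components are constant. Every cycle lies inside some $I_j$, where all edges are positive. So $f$ is balanced.

Let $\ell_j:=|w^1\dots w^j|$, with $\ell_0:=0$. Let $t_j$ be the first time, possibly infinite, at which the parts $I_1,\dots,I_{j-1}$ are all at fixed points of their networks. We choose the $h^j$ and the initial states in turn so that $t_{j+1}>\ell_j$. If $t_j>\ell_j$, any choice works. Otherwise $\ell_{j-1}\le t_j\le\ell_j$, so $w_{(t_j,\ell_j]}$ is a suffix of $w^j$ and does not fix $F_M(I_j)$. Choose $h^j$ and an initial state on $I_j$ that witness this. Part $I_j$ does not move before time $t_j$, and it is not at a fixed point at time $\ell_j$. Thus $t_{j+1}>\ell_j$.

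At the end of $w$, some part is therefore not at a fixed point of its network. The state is not stable on the first such part.
\end{proof}

Call a factor \BF{narrow} if it has at most $n/2$ distinct letters.

\begin{lemma}\label{lem:light}
Let $n^{2/3}\le\mu\le n$, and let $u$ be a word over $[n]$ of length at most $n^4$ whose narrow factors have length at most $\mu n^2/10^7$. Let $I$ include each letter independently with probability $\mu/n$. Then, with probability $1-o(1/n)$, $u$ does not fix $F_M(I)$.
\end{lemma}

\begin{proof}
Extend $u$ as in Section~\ref{sec:family}. For $t\le|u|$, consider the stages $(t,j)$ with $j$ even and $0.252n\le j\le0.258n$. There are about $0.003n$ of them, and their total length is at most $\mu n^2/10^7+n$. So at least $n/1000$ of them have length at most $\mu n/10^4$; call these {\em short}. In a short stage, at most $n/100$ letters are {\em frequent}, meaning that they occur more than $\mu/100$ times. By the Chernoff bounds, with probability $1-o(1/n)$ we have $|I|\sim\mu$ and, for all $t$:
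\begin{itemize}
\item for each short stage $(t,j)$, the set $I$ includes between $0.251\mu$ and $0.259\mu$ of the letters at positions $T_1(t),\dots,T_j(t)$, and at most $\mu/50$ frequent letters;
\item at least $\mu^2/(2000n)\ge n^{1/3}/2000$ short stages $(t,j)$ have both end letters in $I$.
\end{itemize}
We apply Proposition~\ref{pro:survive} to the word $u|_I$ over the alphabet $I$, with $m:=\lfloor\mu/100\rfloor$ and the constant function $k:=\lfloor\mu/4\rfloor$. A short stage with both end letters in $I$ restricts to a stage of $u|_I$ whose index $j'$ satisfies $k<j'\le k+m$. Any set of $j'-8m\ge0.17\mu$ letters of $I$ has a subset $S$ of $\lceil\mu/10\rceil$ letters that are not frequent. These occur at most $|S|^2/10<\lambda(|S|)$ times in total, so the restricted stage is open. Only $O(\ln^2n)$ open stages are required, so $k$ is passable at all times. Finally, $u|_I$ has length at most $n^4\le|I|^{10}$.
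\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
It remains to bound $\lambda_B(n)$ from below. Let $w$ be a shortest word fixing $F_B(n)$. By Proposition~\ref{pro:balup}, $|w|\le n^4$ for large $n$. Cut $w$ greedily, from left to right, into maximal narrow factors, called {\em segments}. A narrow factor of $w$ meets at most two segments. Let $H(\mu)$ be the number of segments longer than $\mu n^2/(2\cdot10^7)$. We claim that
\[
H(\mu)\ge\frac n{8\mu}\qquad\text{for all }n^{2/3}\le\mu\le n/8.
\]

Suppose not, and write $H:=H(\mu)$, so that $H+1\le n/(4\mu)$. The $H$ long segments are separated by $H+1$ possibly empty factors, each of which satisfies the hypothesis of Lemma~\ref{lem:light}. Choose $H+1$ disjoint random sets, one for each of these factors, by assigning each letter independently to each set with probability $\mu/n$, and to at most one set. With positive probability, these sets cover at most $n/3$ letters and none of the $H+1$ factors fixes the monotone networks on its set.

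Each long segment misses at least $n/2$ letters, and $H\le n^{1/3}$. So we can give the long segments distinct letters outside the sets already chosen, each letter $i$ being absent from its segment. That segment does not fix $F_M(\{i\})$. By Lemma~\ref{lem:chain}, $w$ does not fix $F_B(n)$, a contradiction.

Summing the lengths of the segments, we conclude that
\[
|w|\ge\frac{n^2}{2\cdot10^7}\int_{n^{2/3}}^{n/8}H(\mu)\,d\mu\ge\frac{n^3}{16\cdot10^7}\ln\frac{n^{1/3}}8=\Omega(n^3\log n).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Table~\ref{tab:summary} lists the fixing lengths obtained here. For monotone networks, fixing the whole family costs more than fixing its hardest member, but only by a constant factor. For balanced networks the ratio is unbounded, and has order $\log n$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|l||l|l|}
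\hline
Family $\mathcal F$ & $\max_{f\in\mathcal F}\lambda(f)$ & $\lambda(\mathcal F)$\\
\hline
Monotone & $\Theta(n^3)$, at most $0.29n^3$ & $\sim n^3/3$\\
$F_M(G)$, worst $G$ with $\tau_1\le\tau$ & $\Theta(\tau^2n)$ & $\Theta(\tau^2n)$\\
Balanced & $\Theta(n^3)$ & $\Theta(n^3\log n)$\\
\hline
\end{tabular}
\caption{Fixing lengths for large $n$, with $1\le\tau\le n$.}\label{tab:summary}
\end{table}

We have not determined the leading constant for a single monotone network. The constant in Theorem~\ref{thm:single} is very small, and we have no reason to think that $0.29$ is close to optimal. {\em Does $\lambda^*_M(n)/n^3$ converge, and what is its limit?} The network of Theorem~\ref{thm:single} is also obtained by random sampling and has large in-degrees. It would be interesting to have an explicit example, and to know whether cubic fixing length is possible with bounded in-degree.

\end{document}
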